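\documentclass{amsart}
\usepackage{amssymb}
\title{Testing the indestructibility of countable tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{{\bf Definition}}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}

\newcommand{\gone}{{\sf G}_1}
\newcommand{\sone}{{\sf S}_1}
\newcommand{\cohen}{{\mathbb C}}
\newcommand{\poset}{{\mathbb P}}
\newcommand{\open}{\mathcal{O}}
\newcommand{\dom}{{\sf dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Fn}{{\sf Fn}(\omega_1,\omega,\omega_1)}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}

\subjclass[2020]{03E05, 03E40, 54A25, 54D20, 91A44}
\keywords{Indestructibly countably tight, indestructibly Lindel\"of, countably closed forcing, Cohen real, selection principle, infinite game}

\begin{document}
\begin{abstract}
Scheepers proved that if adding a Cohen subset of $\omega_1$ preserves the countable tightness of a space, then so does every countably closed forcing. We prove that any countably closed, or strategically closed, forcing that adds a subset of $\omega_1$ can serve as this test. The same holds for the Lindel\"of property. We also show that one Cohen real makes every ground model Lindel\"of space indestructible, which solves a problem of Scheepers and Tall. The corresponding statement for countable tightness holds for the spaces ${\sf C}_p(X)$, but not in general. One of our examples answers a question of Dias and Tall.
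\end{abstract}
\maketitle

A space $X$ is \emph{countably tight at} a point $x$ if every set with $x$ in its closure has a countable subset with $x$ in its closure. In a generic extension we give $X$ the topology generated by its ground model open sets. If $X$ is countably tight at $x$ in all extensions by countably closed posets, it is \emph{indestructibly countably tight at} $x$.

This notion is due to Scheepers \cite{Sch}, and is modelled on Tall's indestructibly Lindel\"of spaces \cite{Tall}. Theorem 1 of \cite{Sch} characterizes it by a game of length $\omega_1$ and shows that it can be tested with one poset, namely $\Fn$, which adds a Cohen subset of $\omega_1$. For Lindel\"of spaces the test is due to Shelah and Tall \cite{Shelah,Tall}, and the game characterization to Scheepers and Tall \cite{ST}. Other work has enlarged the class of posets known to \emph{preserve} such properties: see Kada \cite{Kada}, Gilton and Holshouser \cite{GH}, and Lambie-Hanson and Marun \cite{LHM}.

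In Section 1 we determine which countably closed posets \emph{destroy} every destructible instance of countable tightness. They are exactly those that add a subset of $\omega_1$. Thus all these posets preserve the countable tightness of the same spaces, although some of them add no Cohen subset of $\omega_1$.

Dow \cite{Dow1,Dow2} showed that after uncountably many Cohen reals are added, the Lindel\"of property and the countable tightness of ground model spaces are indestructible. Stronger conclusions were obtained in \cite{ST} and \cite{Sch}. Problem 2 of \cite{ST}, recorded as unsolved in \cite{LHM}, asks whether one Cohen real suffices for Lindel\"of spaces. In Section 2 we prove that it does, and apply this to tightness. The last two sections contain remarks and examples. All proofs are in {\sf ZFC}.

\section{Testing indestructibility of countable tightness by countably closed forcing}

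Fix a non-isolated point $x$ of $X$, and put $\Omega_x=\{A\subseteq X: x\in\overline{A}\setminus A\}$. For a family $\mathcal A$ and a cardinal $\kappa$, the game $\gone^{\kappa}(\mathcal A,\mathcal A)$ has an inning for each $\alpha<\kappa$, in which ONE plays $O_\alpha\in\mathcal A$ and TWO picks $y_\alpha\in O_\alpha$. TWO wins if $\{y_\alpha:\alpha<\kappa\}\in\mathcal A$, and ONE wins otherwise. The selection principle $\sone^{\kappa}(\mathcal A,\mathcal A)$ says that such a successful choice of the $y_\alpha$ exists for every sequence $(O_\alpha:\alpha<\kappa)$ from $\mathcal A$ given in advance.

Consider also the game in which EVEN and ODD build a descending $\kappa$-sequence in a poset $\poset$. EVEN starts with ${\mathbf 1}_\poset$ and moves at all even stages, limits included. The poset is $\kappa$-\emph{strategically closed} if EVEN has a strategy that provides a legal move at each of these stages. We omit $\kappa$ when it is $\omega_1$. Countably closed posets are strategically closed, and strategically closed posets add no countable sequences of ground model elements.

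For $\omega\le\delta<\omega_1$ the product space ${}^{\delta}2$ is a copy of the Cantor set. By a \emph{perfect set} we mean a nonempty closed subset, without isolated points, of one of these spaces.

\begin{definition}
A family $(y_f:f\in{}^{<\omega_1}2)$ of points of $X\setminus\{x\}$ is a \emph{perfect $x$-tightness tree} if $\{y_f:f\in K\}\in\Omega_x$ for each perfect set $K$. For such a family we write $B_f=\{y_{f\res\alpha}:\alpha\le\dom(f)\}$.
\end{definition}

\begin{theorem}\label{main}
If $X$ is countably tight at $x$, the following are equivalent:
\begin{enumerate}
\item $X$ is indestructibly countably tight at $x$.
\item Every strategically closed poset forces that $X$ is countably tight at $x$.
\item Some condition in some strategically closed poset forces both that there is a new subset of $\omega_1$ and that $X$ is countably tight at $x$.
\item Each perfect $x$-tightness tree has a node $f$ with $B_f\in\Omega_x$.
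\item ONE has no winning strategy in $\gone^{\omega_1}(\Omega_x,\Omega_x)$.
\end{enumerate}
\end{theorem}

The equivalence of (1), (5) and the instance of (3) for $\Fn$ is in Theorem 1 of \cite{Sch}. Our proof of $(5)\Rightarrow(2)$ is the argument given there, run against a strategy on the poset as in \cite{Kada}. The new implications are $(3)\Rightarrow(4)\Rightarrow(5)$. They use two classical devices: a Cantor tree of conditions, as in Silver's lemma on branches \cite{Silver}, and Bernstein's recursion over perfect sets. For other uses of the latter in tree forcing, see \cite{LM}.

\begin{proof}
That $(2)\Rightarrow(1)$ is clear, and $\Fn$ witnesses $(1)\Rightarrow(3)$.

\step{That $(3)\Rightarrow(4)$:}
Let $p\in\poset$ be as in (3), and let $\dot b$ be a name that $p$ forces to be a new element of ${}^{\omega_1}2$. Fix a winning strategy for EVEN. Suppose that $(y_f:f\in{}^{<\omega_1}2)$ is a perfect $x$-tightness tree with no $B_f$ in $\Omega_x$. Let $\dot B$ name the set $\{y_{\dot b\res\alpha}:\alpha<\omega_1\}$.

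The proper initial segments of $\dot b$ are forced to lie in the ground model. Hence each countable subset of $\dot B$ is forced to be contained in some $B_f$, and so to miss a neighborhood of $x$. We get a contradiction by showing that $p$ forces $\dot B\in\Omega_x$.

Let $q\le p$, and let $U$ be a ground model neighborhood of $x$. For $s\in{}^{<\omega}2$ choose $f_s\in{}^{<\omega_1}2$ and a finite run of the game on $\poset$, played by EVEN's strategy and ending with a move $q_s\le q$ of EVEN, so that:
\begin{itemize}
\item $q_s\Vdash \check f_s\subseteq\dot b$;
\item the runs for $s^\frown0$ and $s^\frown1$ extend the run for $s$;
\item $f_{s^\frown0}$ and $f_{s^\frown1}$ are incomparable extensions of $f_s$;
\item $\dom(f_s)<\dom(f_t)$ whenever $s$ is shorter than $t$.
\end{itemize}
This is done level by level. As $q_s$ does not decide all of $\dot b$, it has two extensions that decide incomparable initial segments of $\dot b$, as long as we please. Use these as two alternative moves of ODD.

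Put $\delta=\sup_s\dom(f_s)$. The map $r\mapsto f_r=\bigcup_n f_{r\res n}$ is a continuous injection of ${}^{\omega}2$ into ${}^{\delta}2$, so its range is perfect. Hence $y_{f_r}\in U$ for some $r$. The runs along $r$ form a run of length $\omega$ played by EVEN's strategy. EVEN's next move extends $q$ and forces $\dot b\res\delta=\check f_r$. So it forces that $\dot B$ meets $U$.

\step{That $(4)\Rightarrow(5)$:}
There are $\mathfrak c$ perfect sets, each of cardinality $\mathfrak c$. List in order type $\mathfrak c$ the pairs $(K,\xi)$ with $K$ perfect and $\xi<\omega_1$. For each pair in turn choose a point of $K$ not chosen before. This gives pairwise disjoint sets $Z_K\subseteq K$ of cardinality $\aleph_1$.

Suppose that ONE has a winning strategy $\Phi$. We construct a counterexample to (4).

\step{Case 1:} $\sone^{\omega_1}(\Omega_x,\Omega_x)$ fails.

Let $(A_\delta:\delta<\omega_1)$ witness this. By countable tightness we may shrink each $A_\delta$ to a countable member of $\Omega_x$. Choose $y_f\in A_{\dom(f)}$ for all $f$ in such a way that $\{y_f:f\in Z_K\}=A_\delta$ for each perfect $K\subseteq{}^{\delta}2$. This is possible because the sets $Z_K$ are infinite and disjoint. The result is a perfect $x$-tightness tree. Each $B_f$ extends to a selection of one point from each $A_\delta$, so $B_f\notin\Omega_x$.

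\step{Case 2:} $\sone^{\omega_1}(\Omega_x,\Omega_x)$ holds.

Define $y_f$ by recursion on $\dom(f)$, so that $(y_{f\res\alpha}:\alpha\le\dom(f))$ is always a legal sequence of moves of TWO against $\Phi$. At stage $\delta$, for each $f\in{}^{\delta}2$ put
\[
O_f=\Phi(y_{f\res\alpha}:\alpha<\delta)\in\Omega_x.
\]
For each perfect $K\subseteq{}^{\delta}2$ apply $\sone^{\omega_1}(\Omega_x,\Omega_x)$ to $(O_f:f\in Z_K)$. This yields points $y_f\in O_f$ with $\{y_f:f\in Z_K\}\in\Omega_x$. These choices do not conflict, as the $Z_K$ are disjoint. For the remaining $f\in{}^{\delta}2$ take any $y_f\in O_f$.

Again we have a perfect $x$-tightness tree. Each $B_f$ consists of moves of TWO in a play won by ONE, so $B_f\notin\Omega_x$.

\step{That $(5)\Rightarrow(2)$:}
Let $\poset$ be strategically closed and let $p\Vdash\dot A\in\Omega_x$. We describe a strategy for ONE. On the side ONE runs the game on $\poset$, with $p$ as ODD's first move and with EVEN following a winning strategy. In inning $\alpha$ let $p_\alpha\le p$ be EVEN's current move. ONE plays
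\[
O_\alpha=\{y\in X:(\exists q\le p_\alpha)(q\Vdash\check y\in\dot A)\}.
\]
This set is in $\Omega_x$, because $p_\alpha$ forces that $\dot A$ omits $x$ and meets each neighborhood of $x$. When TWO picks $y_\alpha$, ODD plays a condition below $p_\alpha$ that forces $\check y_\alpha\in\dot A$.

By (5), TWO wins some play against this strategy. By countable tightness there is a $\beta<\omega_1$ with $\{y_\alpha:\alpha<\beta\}\in\Omega_x$. The condition $p_\beta\le p$ forces that this countable set is contained in $\dot A$.
\end{proof}

The requirement in (3) that a subset of $\omega_1$ be added is exactly what is needed:

\begin{corollary}\label{tests}
For a strategically closed poset $\poset$ the following are equivalent:
\begin{enumerate}
\item ${\mathbf 1}_\poset$ forces that there is a new subset of $\omega_1$.
\item Whenever a space is countably tight at a point, but not indestructibly so, ${\mathbf 1}_\poset$ forces that it is not countably tight at that point.
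\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{main} gives $(1)\Rightarrow(2)$. For the converse take the sequential fan with $\omega_1$ spines (Szeptycki's example; see Example 8 of \cite{Sch}). It is countably tight, and ONE wins at its vertex by playing the $\alpha$-th spine in inning $\alpha$. It has cardinality $\aleph_1$, so it stays countably tight in any extension with no new subset of $\omega_1$.
\end{proof}

The proof of Theorem \ref{main} applies to other properties and to larger cardinals. Fix a set $R$ and a nonempty family $\mathcal N$ of nonempty subsets of $R$. Let $\mathcal A$ be the family of subsets of $R$ that meet every member of $\mathcal N$. In a generic extension, $\mathcal A$ is recomputed from the same $R$ and $\mathcal N$. Say that $\mathcal A$ is $\mu$-\emph{tight} if each of its members has a subset in $\mathcal A$ of cardinality at most $\mu$.

\begin{theorem}\label{general}
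Let $\mu$ be an infinite cardinal with $2^{<\mu}=\mu$, for instance $\mu=\aleph_0$. If $\mathcal A$ is $\mu$-tight, the following are equivalent:
\begin{enumerate}
\item Every $\mu^+$-strategically closed poset forces that $\mathcal A$ is $\mu$-tight.
\item Some condition in some $\mu^+$-strategically closed poset forces both that there is a new subset of $\mu^+$ and that $\mathcal A$ is $\mu$-tight.
\item ONE has no winning strategy in $\gone^{\mu^+}(\mathcal A,\mathcal A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\mu=\aleph_0$ read the proof of Theorem \ref{main} with $R$, $\mathcal A$ and the members of $\mathcal N$ in place of $X\setminus\{x\}$, $\Omega_x$ and the neighborhoods of $x$. No other property of neighborhoods was used.

In general, also replace $\omega$, $\omega_1$ and $\mathfrak c$ by $\mu$, $\mu^+$ and $2^\mu$. Call $K\subseteq{}^{\delta}2$ perfect if it has the form $\{\bigcup_{\xi<\mu}f_{r\res\xi}:r\in{}^{\mu}2\}$, where $s\mapsto f_s$ maps ${}^{<\mu}2$ into ${}^{<\mu^+}2$ and preserves extension and incomparability. There are at most $(2^\mu)^{2^{<\mu}}=2^\mu$ perfect sets, each of cardinality $2^\mu$. So disjoint sets $Z_K\subseteq K$ of cardinality $\mu^+$ exist as before.

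In the tree of runs, at a node $s$ of limit length take the union of the earlier runs followed by EVEN's next move, and let $f_s$ be the union of the earlier $f_t$. The tree has $\mu$ nodes, so the ordinals $\dom(f_s)$ are bounded below $\mu^+$. The rest of the proof is unchanged.
\end{proof}

Theorem 2 of \cite{Sch} treats $\mu=\aleph_0$, the poset $\Fn$, and families $\mathcal N=\{\{y\in R:\Psi(s,y)\}:s\in S\}$ where $\Psi$ is $s\in y$ or $y\in s$. It is asked there which other formulas may be used. Theorem \ref{general} applies to every $\Psi$ that is absolute between the ground model and the extensions in question. Selection games for arbitrary relations are studied in \cite{DS}.

Taking for $R$ the topology of a space, and for $\mathcal N$ the collection of its systems of open neighborhoods, we obtain:

\begin{corollary}\label{lindelof}
Let $\poset$ be a strategically closed poset that adds a subset of $\omega_1$. A Lindel\"of space is indestructibly Lindel\"of if, and only if, $\poset$ forces that it is Lindel\"of.
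\end{corollary}

\section{Indestructibility and one Cohen real}

Let $\cohen$ be the poset for adding one Cohen real. Adding uncountably many Cohen reals and then forcing with a countably closed poset is strongly proper, and strongly proper posets preserve both countable tightness and the Lindel\"of property (see \cite{GH,LHM}). With one Cohen real the iteration need not be strongly proper \cite{LHM}, and by Example 4 below it need not preserve countable tightness. Nevertheless:

\begin{theorem}\label{onecohen}
Let $X$ be a Lindel\"of space and let $\dot{\mathbb Q}$ be a $\cohen$-name for a countably closed poset. Then $\cohen*\dot{\mathbb Q}$ forces that $X$ is Lindel\"of.
\end{theorem}

No separation axioms are assumed. From a counterexample we shall build a decreasing $\omega_1$-sequence of nonempty closed sets in the product of $X$ with a compact space, such that a common point would code an injection of $\omega_1$ into $\omega$. Using injections of countable ordinals into $\omega$ to spread one Cohen real over $\omega_1$ stages is an idea from Todor\v{c}evi\'c's construction of a Suslin tree \cite{Tod}. We begin with the combinatorics, which does not involve $X$.

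A \emph{digit} is a quadruple $(m,n,i,u)$ with $m,n,i<\omega$ and $u\in{}^{<\omega}2$. We take $\cohen$ to be the set of finite sequences of digits, with $q\le p$ if $q$ extends $p$. Fix distinct reals $r_\gamma\in{}^{\omega}2$ for $\gamma<\omega_1$. Fix also an injection $N$ from $\cohen\times\omega$ into the odd numbers, such that $N(q,k)$ exceeds $k$ and the entries $m,n,i$ of all digits of $q$.

A \emph{position} of height $\delta<\omega_1$ is a pair $(s,e)$, where $s$ is a finite partial function from $\delta$ to $\omega$ and $e:\delta\setminus\dom(s)\to\omega$. The \emph{address} of $\gamma\in\dom(e)$ in this position is the pair $(|s\res\gamma|,e(\gamma))$.

The next definition is recursive. It presupposes that for each $\gamma<\delta$ and $i<\omega$ a scheme $S^{\gamma,i}=((s^{\gamma,i}_p,e^{\gamma,i}_p):p\in\cohen)$ of height $\gamma$ has been chosen. We also write $S^a$ for $S^{\gamma,i}$ when $a=(\gamma,i)$, and we order such pairs by their first coordinates.

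\begin{definition}
A \emph{scheme} of height $\delta$ is a family $S=((s_p,e_p):p\in\cohen)$ of positions of height $\delta$ such that, for all $p$ and all $q=p^\frown(m,n,i,u)$:
\begin{itemize}
\item[(S1)] $s_\emptyset=\emptyset$, and distinct ordinals have distinct addresses at $p$.
\item[(S2)] If some $\gamma$ has address $(m,n)$ at $p$, and $u\subseteq r_\gamma$, and $s^{\gamma,i}_q=s_p\res\gamma$, then $s_q=s_p\cup\{(\gamma,i)\}$. If there is no such $\gamma$, then $s_q=s_p$.
\item[(S3)] If $(\gamma,j)\in s_p$, then $s_p\res\gamma=s_p^{\gamma,j}$ and $e_p\res\gamma=e_p^{\gamma,j}$.
\item[(S4)] If $\gamma\in\dom(e_q)$, then $e_p(\gamma)\le N(q,e_q(\gamma))$.
\end{itemize}
\end{definition}

Thus a scheme reads the Cohen real, and adopts at most one pair $(\gamma,i)$ at each digit. Once it has adopted $(\gamma,i)$, it copies $S^{\gamma,i}$ below $\gamma$. Clause (S4) will be used to pass to limits of schemes. Restricting all positions of a scheme $S$ to some $\gamma<\delta$ gives a scheme $S\res\gamma$ of height $\gamma$.

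\begin{lemma}\label{exists}
However the schemes $S^{\gamma,i}$, $\gamma<\delta$, were chosen, there is a scheme of height $\delta$.
\end{lemma}
\begin{proof}
We may assume $\delta>0$. Define a partial function $h$ from $\omega$ onto $\delta$ by recursion. On the even numbers let $h$ be any map onto $\delta$. Suppose that $q$ has last digit $(m,n,i,u)$, that $h(n)=\gamma$, and that $\eta$ has address $(m,k)$ at $q$ in $S^{\gamma,i}$. Then put $h(N(q,k))=\eta$. This is legitimate, since $n<N(q,k)$ and $\eta$ is unique. Leave $h$ undefined elsewhere. Let $e(\eta)=\min h^{-1}\{\eta\}$, so that $e:\delta\to\omega$ is injective.

Put $(s_\emptyset,e_\emptyset)=(\emptyset,e)$. Each position $(s_p,e_p)$ will either be $(\emptyset,e)$, or be determined by a \emph{top pair} $a=(\beta,j)$ through the formulas
\[
s_p=s^a_p\cup\{a\},\qquad e_p=e^a_p\cup e\res(\delta\setminus(\beta+1)).
\]
Such positions satisfy (S3), because $S^a$ does. They satisfy (S1), because the first coordinate of an address is at most $|s^a_p|$ below $\beta$, and is $|s^a_p|+1$ above $\beta$.

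Let $q=p^\frown(m,n,i,u)$, with the position at $p$ already defined.

\step{Case 1:} No $\gamma$ above $\dom(s_p)$ satisfies the three hypotheses of (S2).

Keep the same top pair at $q$, or keep the position $(\emptyset,e)$ if there is none. Below the top pair $a$, clauses (S2) and (S4) are inherited from $S^a$. Above it nothing is adopted, and (S4) holds because $k<N(q,k)$.

\step{Case 2:} Some $\gamma$ above $\dom(s_p)$ satisfies them.

Then $m=|s_p|$, $n=e(\gamma)$ and $s^{\gamma,i}_q=s_p$. Make $(\gamma,i)$ the top pair at $q$. This gives (S2). To check (S4), let $\eta\in\dom(e_q)$.

If $\eta>\gamma$, then $e_q(\eta)=e_p(\eta)$. Suppose that $\eta$ is below the top pair $a$ at $p$. Since $a\in s^{\gamma,i}_q$, clause (S3) for $S^{\gamma,i}$ gives $e_q(\eta)=e^a_q(\eta)$, and (S4) for $S^a$ applies. Finally suppose that $\eta<\gamma$ lies above $\dom(s_p)$. Then $\eta$ has address $(m,e_q(\eta))$ at $q$ in $S^{\gamma,i}$. As $h(n)=\gamma$, we have $h(N(q,e_q(\eta)))=\eta$. Therefore $e_p(\eta)=e(\eta)\le N(q,e_q(\eta))$.
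\end{proof}

\begin{lemma}\label{adopt}
Let $S$ be a scheme of height $\delta$, and let $a=(\gamma,i)$ with $\gamma<\delta$. If $\gamma\notin\dom(s_p)$ and $s^a_p\subseteq s_p$, then $a\in s_q$ for some $q\le p$.
\end{lemma}
\begin{proof}
First suppose that $s^a_p=s_p\res\gamma$. Let $(m,n)$ be the address of $\gamma$ at $p$ in $S$. At most one $\eta<\gamma$ has this address at $p$ in $S^a$. Choose $u\subseteq r_\gamma$ so that $u\not\subseteq r_\eta$ if there is such an $\eta$, and put $q=p^\frown(m,n,i,u)$. Applying (S2), first to $S^a$ and then to $S$, we get
\begin{equation}\tag{$*$}
m=|s^a_p|,\qquad s^a_q=s^a_p,\qquad s_q=s_p\cup\{a\}.
\end{equation}

In general $s^a_p$ is an initial segment of $s_p\res\gamma$. Indeed, if $s^a_p$ is nonempty, apply (S3) to its largest pair in both $S$ and $S^a$. We use induction on the size of $(s_p\res\gamma)\setminus s^a_p$.

Let $b=(\beta,j)$ be the least pair in this difference. By (S3), $s^b_p=s_p\res\beta=s^a_p$. So $(*)$ applies to the scheme $S^a$ and the pair $b$. It gives an extension $q$ of $p$ by one digit, with first entry $m=|s^b_p|$, such that $s^b_q=s^b_p$ and $s^a_q=s^a_p\cup\{b\}$.

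In $S$, any ordinal whose address at $p$ has first coordinate $m$ lies below $\beta$. But $s_q\res\beta=s^b_q=s_p\res\beta$ by (S3). Hence $s_q=s_p$. The hypotheses of the lemma thus hold at $q$, with a smaller difference.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecohen}]
By a \emph{term} we mean a $\cohen$-name that ${\mathbf 1}_\cohen$ forces to be in $\dot{\mathbb Q}$. For terms, $\sigma'\le\sigma$ means that ${\mathbf 1}_\cohen$ forces this. Descending $\omega$-sequences of terms have lower bounds.

Suppose that $(p^*,\sigma^*)$ forces $\dot{\mathcal U}$ to be a cover of $X$ by ground model open sets with no countable subcover. For $p\le p^*$ and $\sigma\le\sigma^*$ define the closed set
\[
F(p,\sigma)=X\setminus\bigcup\{U:(p,\sigma)\Vdash\check U\in\dot{\mathcal U}\}.
\]
Stronger conditions of $\cohen*\dot{\mathbb Q}$ give smaller sets. We also have:
\begin{itemize}
\item[(A)] For all $z\in X$, $p$ and $\sigma$ there are $q\le p$ and $\sigma'\le\sigma$ with $z\notin F(q,\sigma')$.
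\end{itemize}
To see this, take $(q,\rho)\le(p,\sigma)$ forcing a particular neighborhood of $z$ into $\dot{\mathcal U}$. Let $\sigma'$ name $\rho$ if $q$ is in the generic filter, and $\sigma$ otherwise.

\step{Claim 1:} After strengthening $(p^*,\sigma^*)$, we have $\bigcap_{q\le p^*}F(q,\sigma)\neq\emptyset$ for every $\sigma\le\sigma^*$.

Otherwise, for each $p\le p^*$ the terms $\sigma$ with $\bigcap_{q\le p}F(q,\sigma)=\emptyset$ are dense and open below $\sigma^*$. Since $\cohen$ is countable, one $\sigma\le\sigma^*$ has this property for all $p\le p^*$. As $X$ is Lindel\"of, for each such $p$ there is a countable cover $\mathcal V_p$ of $X$, each member of which is forced into $\dot{\mathcal U}$ by some $(q,\sigma)$ with $q\le p$. By density, $(p^*,\sigma)$ forces that $\dot{\mathcal U}\cap\bigcup_p\mathcal V_p$ covers $X$. This contradiction proves Claim 1.

\medskip
The cone below $p^*$ is isomorphic to $\cohen$, so assume $p^*=\emptyset$. From now on all terms are below $\sigma^*$.

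By recursion on $\gamma<\omega_1$ we choose schemes $S^{\gamma,i}$ of height $\gamma$ and terms $\sigma^{\gamma,i}$, for $i<\omega$. The first requirement is:
\begin{itemize}
\item[(B)] If $b\in s^{\gamma,i}_p$, then $p\Vdash\sigma^{\gamma,i}\le\sigma^b$.
\end{itemize}
Suppose that the choices below $\delta$ have been made, and let $S$ be a scheme of height $\delta$. By (S3) and (B), it is forced that the $\sigma^a$, for $a\in s_p$ and $p$ in the generic filter, form a countable chain in $\dot{\mathbb Q}$. Hence there is a term $\sigma_S$ such that $p\Vdash\sigma_S\le\sigma^a$ whenever $a\in s_p$.

Let $L$ be the one-point compactification of the discrete space $\omega\times2$. Identify a scheme of height $\delta$ with the point of the compact space $L^{\cohen\times\delta}$ whose value at $(p,\gamma)$ is $(s_p(\gamma),0)$ or $(e_p(\gamma),1)$, whichever is defined. Every point of $L^{\cohen\times\delta}$ determines partial functions $s_p$ and $e_p$ in this way. Let $Y_\delta\subseteq X\times L^{\cohen\times\delta}$ consist of the pairs $(z,S)$ such that $S$ is a scheme and:
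\begin{itemize}
\item[(C)] If $\gamma\in\delta\setminus\dom(s_p)$ and $s^{\gamma,i}_p\subseteq s_p$, then $z\in F(p,\sigma^{\gamma,i})$.
\end{itemize}
The set $Y_\delta$ depends only on the choices below $\delta$. Restriction maps it into $Y_\gamma$ for each $\gamma<\delta$. The second requirement of the recursion is:
\begin{itemize}
\item[(D)] $Y_\gamma$ is nonempty and closed. For each $(z,S)\in Y_\gamma$ and each $p$, there are $q\le p$ and $i$ with $s^{\gamma,i}_q\subseteq s_q$ and $z\notin F(q,\sigma^{\gamma,i})$.
\end{itemize}
Assume (B) and (D) for all $\gamma<\delta$.

\step{Claim 2:} $Y_\delta$ is nonempty.

By Lemma \ref{exists} take a scheme $S$ of height $\delta$, and by Claim 1 take $z\in\bigcap_qF(q,\sigma_S)$. Let $p$, $\gamma$ and $i$ be as in the hypothesis of (C). By Lemma \ref{adopt} there is a $q\le p$ with $(\gamma,i)\in s_q$. Then $(q,\sigma_S)\le(p,\sigma^{\gamma,i})$, so $z\in F(p,\sigma^{\gamma,i})$. Thus $(z,S)\in Y_\delta$.

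\step{Claim 3:} $Y_\delta$ is closed.

Let $(z,S)$ be in its closure, and fix an ultrafilter on $Y_\delta$ converging to $(z,S)$. The phrase ``for most $(z',S')$'' refers to this ultrafilter.

By (S2), the values of $s'_p$ lie in a finite set depending only on $p$. So for each $p$ and $\gamma$, for most $S'$ the functions $s'_p$ and $s_p$ are equal at $\gamma$ or both undefined there. It follows that $|s_p|\le|p|$, and that $s_p\subseteq s_q$ whenever $q\le p$. Since each $s^{\gamma,i}_p$ is finite and each $F(p,\sigma^{\gamma,i})$ is closed, it also follows that $(z,S)$ satisfies (C).

Fix $\gamma<\delta$ and $p$. As $Y_\gamma$ is closed, it contains $(z,S\res\gamma)$. By (D) and (C) there is a $q\le p$ with $\gamma\in\dom(s_q)$, say $s_q(\gamma)=j$. For most $S'$, (S3) gives $s'_p\res\gamma\subseteq s'_q\res\gamma=s^{\gamma,j}_q$. The last set is finite and independent of $S'$. Therefore
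\begin{equation}\tag{i}
s'_p\res\gamma=s_p\res\gamma\quad\mbox{for most }S'.
\end{equation}

Suppose moreover that $\gamma\notin\dom(s_p)$. Let $p=p_0,p_1,\dots,p_{l+1}$ be consecutive initial segments of $q$, where $p_{l+1}$ is the first with $\gamma\in\dom(s_{p_{l+1}})$. For most $S'$, $\gamma$ belongs to $\dom(s'_{p_{l+1}})\setminus\dom(s'_{p_l})$. By (S2), $e'_{p_l}(\gamma)$ is then the second entry of the last digit of $p_{l+1}$. Applying (S4) $l$ times, we bound $e'_p(\gamma)$ by a number independent of $S'$. Therefore $e_p(\gamma)$ is defined, and
\begin{equation}\tag{ii}
e'_p(\gamma)=e_p(\gamma)\quad\mbox{for most }S'.
\end{equation}

So each $(s_p,e_p)$ is a position. By (i) and (ii), each ordinal has the same address at $p$ in $S$ as in most $S'$. Clauses (S1), (S3) and (S4) now pass to $S$. Also, a given $\gamma$ satisfies the hypotheses of (S2) in $S$ exactly when it does so in most $S'$. A given pair lies in $s_q\setminus s_p$ exactly when it lies in $s'_q\setminus s'_p$ for most $S'$. So (S2) passes to $S$ too. This proves Claim 3.

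\medskip
We now make the choices at $\delta$. For $(z,S)\in Y_\delta$ and $p\in\cohen$, use (A) to find $q\le p$ and $\sigma\le\sigma_S$ with $z\notin F(q,\sigma)$. The set
\[
\{(z',S'): z'\notin F(q,\sigma)\mbox{ and }s_q\subseteq s'_q\}
\]
is an open neighborhood of $(z,S)$. The product of a Lindel\"of space with a compact space is Lindel\"of, so $Y_\delta$ is Lindel\"of by Claim 3. Hence for each $p$, countably many of these neighborhoods cover $Y_\delta$. List the corresponding pairs $(S,\sigma)$, for all $p$ together and with repetitions allowed, as $(S^{\delta,i},\sigma^{\delta,i})$, $i<\omega$. Then (B) and (D) hold at $\delta$. This completes the recursion.

Finally, the sets
\[
\{(z,S)\in X\times L^{\cohen\times\omega_1}:(z,S\res\delta)\in Y_\delta\},\qquad\delta<\omega_1,
\]
are nonempty, closed and decreasing. As $X\times L^{\cohen\times\omega_1}$ is Lindel\"of, they have a common point $(z,S)$. By (S1), its function $e_\emptyset$ is an injection of $\omega_1$ into $\omega$. This is a contradiction.
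\end{proof}

Following van Mill and Mills \cite{vMM}, call $X$ \emph{countably supertight at} $x$ if the following holds: whenever $\mathcal E$ is a family of finite sets and each neighborhood of $x$ includes a member of $\mathcal E$, some countable subfamily of $\mathcal E$ has the same property.

\begin{corollary}\label{supertight}
If $X$ is countably supertight at $x$, then $\cohen$ forces that $X$ is indestructibly countably tight at $x$. In particular, one Cohen real makes each countably tight ground model space ${\sf C}_p(Z)$ indestructibly countably tight.
\end{corollary}
\begin{proof}
Let $\mathcal N$ be the set of open neighborhoods of $x$. Topologize it by the basic sets $[E]=\{U\in\mathcal N:E\subseteq U\}$, for $E\subseteq X$ finite. The hypothesis says that $\mathcal N$ is Lindel\"of. By Theorem \ref{onecohen} it remains so after forcing with $\cohen*\dot{\mathbb Q}$, for any countably closed $\dot{\mathbb Q}$. If $x\in\overline A$ in that extension, then the sets $[\{y\}]$, $y\in A$, cover $\mathcal N$. A countable subcover gives a countable subset of $A$ with $x$ in its closure.

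A countably tight ${\sf C}_p(Z)$ is countably supertight \cite{Sakai}. Indeed, the space is homogeneous, and a standard basic neighborhood of ${\mathbf 0}$ includes a nonempty finite set $E$ exactly when it contains $\max_{f\in E}|f|$.
\end{proof}

\section{Remarks}

\step{A} Suppose that $X$ is countably tight at $x$, but not indestructibly so, and fix a counterexample to (4) of Theorem \ref{main}. For each neighborhood $U$ of $x$, the tree $\{f:B_f\cap U=\emptyset\}$ includes no perfect set. Now consider any extension that preserves $\omega_1$ and contains some $b\in{}^{\omega_1}2$ whose proper initial segments are in the ground model. If $b$ is not a branch of any of these trees, then $\{y_{b\res\alpha}:\alpha<\omega_1\}$ witnesses that countable tightness is destroyed. We do not know whether countable tightness must be destroyed whenever such a $b$ is new.

\step{B} We do not know whether the hypothesis $2^{<\mu}=\mu$ can be removed from Theorem \ref{general} for uncountable $\mu$. Nor do we have a characterization of the countably tight spaces that one Cohen real makes indestructible.

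\section{Examples}

\step{Example 1:} A countably closed poset that adds a subset of $\omega_1$ but no $\Fn$-generic function. Thus Theorem \ref{main} cannot be reduced to Theorem 1 of \cite{Sch} by passing to an intermediate model.

Take Kanamori's perfect-set forcing at $\omega_1$ \cite{Kan}. Its conditions are the nonempty subtrees of ${}^{<\omega_1}2$ that are closed under countable increasing unions, in which each node has a splitting extension and limits of splitting nodes split. The intersection of a descending $\omega$-sequence of conditions is a condition. We recall the usual fusion argument.

Let $p$ force that $\dot g\in{}^{\omega_1}\omega$ is new. For $s\in{}^{<\omega_1}2$ choose conditions $q_s\le p$ and sequences $g_s$ with $q_s\Vdash\check g_s\subseteq\dot g$, as follows. If $t_s$ is the first splitting node of $q_s$, take $q_{s^\frown i}\le q_s$ with stem extending $t_s{}^\frown i$, so that $g_{s^\frown0}$ and $g_{s^\frown1}$ are incomparable extensions of $g_s$. At limits take intersections of the conditions and unions of the sequences.

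The downward closure of the $t_s$ is a condition below $p$. It forces that $\dot g$ is a branch of the downward closure of the $g_s$, in which each node has at most two immediate successors. No $\Fn$-generic function is a branch of such a ground model tree.

\step{Example 2:} A space with $\sone^{\omega}(\Omega_x,\Omega_x)$ whose countable tightness is destructible. Thus Case 2 in the proof of Theorem \ref{main} occurs. The sequential fan falls under Case 1.

Let $X={}^{<\omega_1}2\cup\{x\}$. Points other than $x$ are isolated, and the neighborhoods of $x$ are the complements of finite unions of chains. By Dilworth's theorem, a set of nodes is in $\Omega_x$ exactly when it includes arbitrarily large finite antichains. So $X$ is countably tight. Forcing with ${}^{<\omega_1}2$ adds a branch that meets each ground model neighborhood of $x$, while each countable part of the branch lies in a ground model chain.

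Given $k$ members of $\Omega_x$, fix an antichain of size $k$ in each. Select a node of greatest length among all of these, and discard the antichain it came from. From each other antichain delete the node, if any, that is comparable with the selected one. Repeating this selects $k$ pairwise incomparable nodes, one from each set. Applying this to disjoint blocks of increasing finite size gives $\sone^{\omega}(\Omega_x,\Omega_x)$.

\step{Example 3:} A destructible compact Hausdorff space with $\sone^{\omega_1}(\open,\open)$, where $\open$ is the family of open covers. Dias and Tall gave such an example under {\sf CH}, and asked for one in {\sf ZFC} (Section 3 of \cite{DT}).

Let $K={}^{\le\omega_1}2$. For $s$ of successor length put $V_s=\{t\in K:s\subseteq t\}$, and take these sets and their complements as a subbase. Identify $t$ with $\{s:t\in V_s\}$. Then $K$ becomes the set of downward closed chains of nodes of successor length, which is closed in a Cantor cube. So $K$ is compact Hausdorff. If $b$ is generic for ${}^{<\omega_1}2$, the sets $K\setminus V_{b\res(\alpha+1)}$ form a cover with no countable subcover.

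Let open covers $\mathcal U_\alpha$, $\alpha<\omega_1$, be given. As in \cite{DT}, reserve the $\mathcal U_n$, $n<\omega$, for the end. At stage $\alpha\ge\omega$ let $F_\alpha$ be the closed set not yet covered. If it is nonempty, choose $t_\alpha\in F_\alpha$ of least length, and $U_\alpha\in\mathcal U_\alpha$ containing $t_\alpha$. Let $F$ be the set left after all these stages.

Suppose that $F$ has a point of countable length. The lengths of the $t_\alpha$ are then nondecreasing and bounded below $\omega_1$, so they equal some $\delta$ from some stage $\beta$ on. For each $\xi<\delta$ the disjoint open sets $V_s$, $s\in{}^{\xi+1}2$, cover the compact set $F_\beta$, so only finitely many of them meet it. Hence $F_\beta\cap{}^{\delta}2$ is second countable. But its closed subsets $F_\alpha\cap{}^{\delta}2$, $\beta\le\alpha<\omega_1$, are strictly decreasing, which is impossible.

So all points of $F$ have length $\omega_1$. By compactness again, they have only finitely many restrictions to each $\xi+1$. Hence $F$ is finite, and one member from each reserved cover suffices to cover it.

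\step{Example 4:} A countably tight zero-dimensional Hausdorff space that one Cohen real does not make indestructible. Thus supertightness cannot be weakened to tightness in Corollary \ref{supertight}.

Let $X=(\omega_1\times\cohen)\cup\{x\}$. Points other than $x$ are isolated. The basic neighborhoods of $x$ are the sets $\{x\}\cup\bigcup_{\alpha<\omega_1}(\{\alpha\}\times D_\alpha)$, with each $D_\alpha$ dense and open in $\cohen$. A member of $\Omega_x$ meets some column $\{\alpha\}\times\cohen$ in a member of $\Omega_x$, so $X$ is countably tight.

Let $G$ be $\cohen$-generic. Cohen forcing preserves countable tightness (Lemma 5.2 of \cite{Dow2}), and in $V[G]$ each set $\{\alpha\}\times G$ is in $\Omega_x$. Consider any $g:\omega_1\to G$ in $V[G]$, with name $\dot g$. In the ground model, let $D_\alpha$ be the set of $q$ that force $\dot g(\alpha)$ to be shorter than $q$. We may assume that $\dot g$ is forced to take values in $\cohen$, so $D_\alpha$ is dense and open. Since $g(\alpha)\in G$, we have $g(\alpha)\notin D_\alpha$. So the graph of $g$ misses a neighborhood of $x$.

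Therefore in $V[G]$ ONE wins $\gone^{\omega_1}(\Omega_x,\Omega_x)$ by playing $\{\alpha\}\times G$ in inning $\alpha$. By Theorem \ref{main}, every countably closed poset of $V[G]$ that adds a subset of $\omega_1$ destroys the countable tightness of $X$.

\end{document}
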